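\documentclass[11pt]{article}
\usepackage{times,amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\De}{\Delta}
\newcommand{\half}{\tfrac12}
\newcommand{\Tx}{\mathrm{Tx}}
\newcommand{\Rx}{\mathrm{Rx}}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\E}{E}

\begin{document}
\title{Gaussian Networks: Approximate Capacity Determines Exact Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Approximation to within a constant number of bits is the standard way around the difficulty of finding the capacity region of a Gaussian network. This paper shows that, for general networks, the approximate problem contains the exact one. We attach fourteen nodes to each flow of an arbitrary Gaussian network and determine a weighted sum capacity of the enlarged network to within a constant. The exact capacity region of the original network appears in the answer, magnified by a factor that grows without bound while the number of nodes stays fixed. Thus a constant-gap characterization of single-antenna networks with 32 nodes would give the exact capacity region of the two-user Gaussian interference channel, and 17 nodes suffice for the Gaussian relay channel. A gap of $o((\log\snr)^{1/6})$ bits is enough, and the added gains need only be specified to within a factor of two.
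\end{abstract}

\section{Introduction}

Very few Gaussian networks have a known capacity region. Outside special ranges of their parameters, even the two-user interference channel and the three-node relay channel have been unsolved since the 1970s. The most productive response has been to ask for less: a description of the region that is correct to within a constant number of bits, where the constant may depend on the size of the network but not on its gains.

This approach has had many successes. Etkin, Tse, and Wang \cite{ETW} characterized the two-user interference channel to within one bit. Bresler and Tse \cite{BT} obtained a constant gap for the same channel by comparing it with a deterministic one, and proposed such comparisons as a general method for Gaussian networks. Constant gaps are known for many-to-one channels \cite{BPT} and for relay networks with a single source \cite{ADT}. Anand and Kumar \cite{AK} reduced relay networks and $K$-user interference channels to deterministic models, and left general networks open. For the X channel and the symmetric $K$-user channel, constant gaps hold outside a small outage set of gains \cite{NM,OEN}. Behind all of this work is the expectation that the approximate problem is easier than the exact one, because the details that make the exact problem hard affect only a bounded number of bits.

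We show that for general networks this expectation is false. Given any Gaussian network $\N$ with $K$ unicast flows, we construct a family of networks, each with $14K$ additional nodes, whose capacity regions to within a constant determine the capacity region of $\N$ exactly. The constant may be an arbitrary function of the number of nodes. Any general solution of the constant-gap problem, whether by deterministic models or by other means, would therefore solve all of the exact problems that it was meant to avoid.

The construction is an amplifier. Its core is a six-user interference channel in which two of the transmitters do best by using $L$ separate bands of signal levels. Where their signals add as interference, the entropy power inequality exacts half a bit in every band. A slight negative correlation between the two codewords recovers part of this loss. The network $\N$ is the only route by which the correlation can be arranged, and a rate of $\delta$ bits across $\N$ turns out to be worth $\sqrt{L\delta\log e}$ bits in the six-user channel. Most of the work is in proving that no code does better, with an error term that does not grow with $L$.

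Two earlier results are closest to this one. Courtade and \"Ozg\"ur \cite{CO} showed that a gap to the cut-set bound that is sublinear in the number of nodes is possible only if that bound is exact for all Gaussian relay networks. Their amplification comes from enlarging the network, so it does not constrain the gaps that are normally allowed. Noorzad, Effros, and Langberg \cite{NEL} studied a \emph{cooperation facilitator}, a node that knows two messages and correlates their codewords by Marton's method \cite{Marton}. They showed that a small facilitator rate $\delta$ yields a gain of order at least $\sqrt\delta$ on the Gaussian multiple-access channel. We use their device. On that channel the total gain is bounded; here it is unbounded in a network of fixed size, and is matched by a converse. For networks of noiseless links, approximate and exact capacity are equivalent simply because all link capacities can be scaled. No such scaling is available for a noisy channel.

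\section{Signal Levels and the Cost of Addition}\label{sec:levels}

All signals are real and logarithms are to base 2. Constants hidden in $O(\cdot)$ are absolute.

\subsection{The Level Profile}

Consider two Gaussian variables $U,V$ with equal variances and correlation $-r$. Then
$$h(U+V)-h(U)=\half+\half\log(1-r),\qquad I(U;V)=-\half\log(1-r^2)\,.$$
Addition costs half a bit. Correlation reduces this cost to first order in $r$, while the dependence it requires is of second order. If $2L$ such pairs share a total dependence of $\delta$ bits, then $r\approx\sqrt{\delta/(L\log e)}$, and the total saving is about $\sqrt{L\delta\log e}$. At high SNR a scalar input has room for $L$ variables of this kind, as digits in a large base.

For a converse we need to say which levels are occupied by an arbitrary codeword. Let $U\in\R^n$ have finite second moments, and let $B$ be an independent standard Brownian motion in $\R^n$. For real $\alpha$ define
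$$U_\alpha=U+B(4^{-\alpha}),\qquad F_U(\alpha)=\tfrac1n I(U;U_\alpha)\,.$$
Thus $U_\alpha$ shows $U$ down to $\alpha$ binary places. We call $F_U$ the \emph{profile} of $U$. For $\alpha<\beta$, the chain $U-U_\beta-U_\alpha$ is Markov, and we write
\begin{equation}\label{e:profile}
F_U[\alpha,\beta]=F_U(\beta)-F_U(\alpha)=\tfrac1n\big(h(U_\beta|U_\alpha)-h(U_\beta|U_\alpha,U)\big)\,.
\end{equation}
The last entropy does not depend on the law of $U$. Since $F_U(\alpha)=h(U_\alpha)/n+\alpha-\half\log 2\pi e$ and $h(U_\alpha)$ is nonincreasing in $\alpha$,
\begin{equation}\label{e:lip}
0\le F_U[\alpha,\beta]\le\beta-\alpha\,.
\end{equation}
Scaling shifts the profile: $F_{\lambda U}(\alpha)=F_U(\alpha+\log|\lambda|)$.

\subsection{Adding Two Weakly Dependent Signals}

We begin with an entropy power inequality that tolerates dependence. It is the entropic form of the sharp Young inequality, in the manner of \cite{Lieb,CC}; see \cite{MMR} for other dependent versions.

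\begin{lemma}\label{l:epi}
Let $(U,V)$ have a density on $\R^n\times\R^n$, finite second moments, and finite entropy. For $0<r\le\half$,
$$h(U+V)\ge\frac{h(U)+h(V)}2+\frac n2-(1+r)\Big(\frac{nr\log e}{4}+\frac{I(U;V)}{2r}\Big)\,.$$
\end{lemma}
\begin{proof}
The geometric Brascamp--Lieb inequality \cite{Barthe,BCCT} states the following. If linear maps $P_i:\R^d\to\R^n$ and numbers $c_i>0$ satisfy $P_iP_i^T=I$ and $\sum_ic_iP_i^TP_i=I$, then $\int\prod_if_i(P_iw)^{c_i}dw\le1$ for all probability densities $f_i$. Take $f_i$ to be the density of $P_iW$, for a random vector $W$. Nonnegativity of relative entropy then gives $h(W)\le\sum_ic_ih(P_iW)$.

Choose unit vectors $b_1,b_2\in\R^2$ with inner product $-r$, and put $b_3=(b_1+b_2)/\sqrt{2(1-r)}$. Then $b_1b_1^T+b_2b_2^T+2r\,b_3b_3^T=(1+r)I$. Let $P_i=b_i^T\otimes I_n$, and define $W$ by $P_1W=U$ and $P_2W=V$. Since $h(W)=h(U,V)-\frac n2\log(1-r^2)$, we obtain
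$$(1+r)\Big(h(U,V)-\frac n2\log(1-r^2)\Big)\le h(U)+h(V)+2r\Big(h(U+V)-\frac n2\log(2-2r)\Big)\,.$$
Substitute $h(U,V)=h(U)+h(V)-I(U;V)$ and divide by $2r$. The bounds $\ln(1-r)\ge-r-r^2$ and $\ln(1-r^2)\le-r^2$ finish the proof.
\end{proof}

Now let $U,V$ be any two random vectors with finite second moments, observed through independent Brownian motions. For an interval $I=[\alpha,\beta]$ of levels, the cost of adding them is
$$\Gamma(I)=F_{U+V}[\alpha,\beta]-\half F_U[\alpha,\beta]-\half F_V[\alpha,\beta]\,.$$
This is additive over adjacent intervals. It is a version of the entropic Ruzsa distance \cite{Tao} restricted to a range of scales; the study of sums one scale at a time is familiar from Hochman's work \cite{Hochman}. We also need the occupancy near a level,
$$\kappa(\alpha)=\half F_U[\alpha,\alpha+\half]+\half F_V[\alpha,\alpha+\half]\in[0,\half]\,,$$
and two local measures of dependence,
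\begin{align*}
\varphi([\alpha,\beta])&=\tfrac1nI(U_\beta;V|U_\alpha)+\tfrac1nI(V_\beta;U|V_\alpha)\,,\\
\mu([\alpha,\beta]\times[\alpha',\beta'])&=\tfrac1nI(U_\beta;V_{\beta'}|U_\alpha,V_{\alpha'})\,.
\end{align*}
The next lemma says that there are two reasons for addition to be costly. The signals may occupy different levels, or they may pass from empty levels to full ones.

\begin{lemma}\label{l:cost}
Let $I=[\alpha,\beta]$ and $I'=[\alpha+\half,\beta+\half]$. For $0<r\le\half$,
\begin{align}
\Gamma(I)&\ge\half\big|F_U[\alpha,\beta]-F_V[\alpha,\beta]\big|-\varphi(I)\,,\label{e:coarse}\\
\Gamma(I)&\ge\kappa(\beta)-\kappa(\alpha)-\varphi(I')-(1+r)\Big(\frac{r\log e}4+\frac{\mu(I'\times I')}{2r}\Big)\,.\label{e:fine}
\end{align}
\end{lemma}
\begin{proof}
Put $S=U+V$. For \eqref{e:coarse}, realize $S_\alpha$ as $U_\alpha+V$. Then
$$h(S_\beta|S_\alpha)\ge h(U_\beta|U_\alpha,V)\ge h(U_\beta|U_\alpha)-n\varphi(I)\,.$$
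By \eqref{e:profile}, $F_S[\alpha,\beta]\ge F_U[\alpha,\beta]-\varphi(I)$. The same holds with $V$ in place of $U$, which proves \eqref{e:coarse}.

For \eqref{e:fine}, write $I'=[\alpha',\beta']$. The sum of the two Brownian motions has twice the variance of each, so we may realize $(S_\alpha,S_\beta)$ as $(U_{\alpha'}+V_{\alpha'},\,U_{\beta'}+V_{\beta'})$. For the same reason, if $h_0=h(U_{\beta'}|U_{\alpha'},U)$, then $h(S_\beta|S_\alpha,S)=h_0+n/2$. Hence
$$nF_S[\alpha,\beta]\ge h(U_{\beta'}+V_{\beta'}|U_{\alpha'},V_{\alpha'})-h_0-n/2\,.$$
Apply Lemma~\ref{l:epi} to the conditional law of $(U_{\beta'},V_{\beta'})$ given $(U_{\alpha'},V_{\alpha'})$, and average. This law is a convolution with a Gaussian, so the hypotheses hold. The marginal terms satisfy
$$h(U_{\beta'}|U_{\alpha'},V_{\alpha'})\ge h(U_{\beta'}|U_{\alpha'},V)\ge h_0+nF_U[\alpha',\beta']-n\varphi(I')\,,$$
and likewise for $V$. Finally, the average of $F_U[\alpha',\beta']$ and $F_V[\alpha',\beta']$ exceeds the corresponding average on $[\alpha,\beta]$ by exactly $\kappa(\beta)-\kappa(\alpha)$.
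\end{proof}

The same dependence cannot be spent on two different levels.

\begin{lemma}\label{l:budget}
Suppose $I(U;V)=n\delta$. The sum of $\varphi$ over finitely many nonoverlapping intervals is at most $2\delta$. The sum of $\mu$ over finitely many nonoverlapping rectangles is at most $\delta$.
\end{lemma}
\begin{proof}
We have $I(U_\beta;V|U_\alpha)=I(U_\beta;V)-I(U_\alpha;V)$. This is an increment of a nondecreasing function with values in $[0,n\delta]$, which gives the first claim. For the second, put $\Psi(\alpha,\alpha')=I(U_\alpha;V_{\alpha'})/n$. The chain rule gives
$$\mu([\alpha,\beta]\times[\alpha',\beta'])=\Psi(\beta,\beta')-\Psi(\alpha,\beta')-\Psi(\beta,\alpha')+\Psi(\alpha,\alpha')\,.$$
So $\mu$ is additive under subdivision of rectangles. It is nonnegative, and on a rectangle containing all the given ones it is at most $\Psi(\beta,\beta')\le\delta$.
\end{proof}

\section{The Amplified Network}\label{sec:amp}

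A \emph{Gaussian network} $\N$ has finitely many nodes, each with some transmit and receive antennas, possibly none of one kind. Receive antenna $i$ observes
$$y_i(t)=\sum_jh_{ij}x_j(t)+z_i(t)\,,$$
where the noises are independent standard Gaussians. Each input satisfies $\frac1n\sum_{t=1}^n\E x_j(t)^2\le1$. There are $K$ flows. Flow $k$ carries an independent uniform message from a node $s_k$ to a different node $d_k$. The inputs of a node at time $t$ are functions of its messages and its earlier outputs. The capacity region $\Ca(\N)$ is the closure of the set of rates achievable with vanishing average error probability. It is compact and convex, and is closed under decreasing any coordinate toward zero. Let $\rho$ be the largest coordinate of any of its points.

An \emph{amplifier} has an integer parameter $L\ge2$. Put
$$\De=4L^2,\qquad m=(2L-\half)\De\,.$$
Its core is the six-user interference channel from $\Tx_1,\dots,\Tx_6$ to $\Rx_1,\dots,\Rx_6$ given by
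\begin{equation}\label{e:six}
\begin{aligned}
y_1&=2^m\theta_{11}x_1+z_1\,,\\
y_2&=2^m\theta_{22}x_2+z_2\,,\\
y_3&=2^m(\theta_{33}x_3+\theta_{31}x_1+\theta_{32}x_2)+z_3\,,\\
y_4&=2^{m-2\De}(\theta_{44}x_4+2^{2\De}\theta_{41}x_1+\theta_{42}x_2)+z_4\,,\\
y_5&=2^{\De}(\theta_{55}x_5+2^{\De}\theta_{51}x_1)+z_5\,,\\
y_6&=2^{2\De}(\theta_{66}x_6+2^{m-2\De}\theta_{62}x_2)+z_6\,.
\end{aligned}
\end{equation}
Here and below, the $\theta$'s are arbitrary real numbers with $1\le|\theta|\le2$. Message $W_j$ is wanted at $\Rx_j$. For $j\ge3$ it originates at $\Tx_j$. Messages $W_1,W_2$ originate at two further nodes $S_1,S_2$, with inputs $u_1,u_2$. The amplifier thus has fourteen nodes.

To attach the amplifier to flow $k$ of $\N$, give $s_k$ one new receive antenna, and give $d_k$ one new transmit antenna with input $u_3$. Three \emph{control} antennas then observe, in independent unit noise,
\begin{equation}\label{e:control}
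\begin{aligned}
&2^{4m}\theta_1u_1&&\text{at }\Tx_1\,,\\
&2^{4m}(\theta_2u_1+\theta_3u_2)&&\text{at }s_k\,,\\
&2^{4m}(\theta_4u_2+\theta_5u_3)&&\text{at }\Tx_2\,.
\end{aligned}
\end{equation}
There are no other new antennas or links. In words, $s_k$ can learn both $W_1$ and $W_2$, but anything it wishes to tell $\Tx_2$ must first cross $\N$.

For $\mathbf L=(L_1,\dots,L_K)$, let $\N[\mathbf L]$ be the network obtained by attaching an amplifier with parameter $L_k$ to each flow $k$. Its only messages are the $6K$ messages of the amplifiers. Give the six users of each amplifier the weights
$$(\omega_1,\dots,\omega_6)=(1,1,1,1,1,\half)\,,$$
and let $C^*(\N[\mathbf L])$ be the largest weighted sum of all $6K$ rates in the capacity region. Finally, put
$$A(L)=2m+\half\De-L=16L^3-2L^2-L\,.$$

\begin{theorem}\label{t:amp}
There is an absolute constant $c$ with the following property. For every Gaussian network $\N$ with $K$ flows, all integers $L_k\ge\max(2,16\rho)$, and every choice of the $\theta$'s,
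$$\bigg|\,C^*(\N[\mathbf L])-\sum_{k=1}^KA(L_k)-\max_{\delta\in\Ca(\N)}\sum_{k=1}^K\sqrt{L_k\delta_k\log e}\,\bigg|\le cK(1+\rho)\,.$$
\end{theorem}
\begin{proof}
Section~\ref{sec:structure} finds the value of a given amount of dependence between $x_1$ and $x_2$ in the channel \eqref{e:six}. The appendix completes the proof by showing that the amounts available to the $K$ amplifiers are precisely the points of $\Ca(\N)$.
\end{proof}

The error in Theorem~\ref{t:amp} does not depend on $\mathbf L$, whereas the term containing $\Ca(\N)$ grows with it. This gives the reduction of exact capacity to approximate capacity.

\begin{theorem}\label{t:exact}
Fix $\N$. Suppose that for each $\mathbf L$, and for some choice of the $\theta$'s, we are given a region within $g$ bits per flow of $\Ca(\N[\mathbf L])$. Here $g$ may be any constant, or more generally $g=o(\gamma^{1/6})$, where $\gamma$ is the logarithm of the largest gain in magnitude. Let $\widehat C(\mathbf L)$ be the supremum of the weighted sum rate over the given region. Then for all positive integers $w_1,\dots,w_K$ the limit
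$$\Lambda(w)=\lim_{\ell\to\infty}\frac{\widehat C(w_1^2\ell,\dots,w_K^2\ell)-\sum_kA(w_k^2\ell)}{\sqrt{\ell\log e}}$$
exists, and
$$\Ca(\N)=\Big\{\delta\in\R_+^K:\ \sum_kw_k\sqrt{\delta_k}\le\Lambda(w)\ \text{ for all such } w\Big\}\,.$$
\end{theorem}
\begin{proof}
For fixed $w$ we have $\gamma=\Theta(\ell^3)$, so $|\widehat C-C^*|\le6Kg=o(\sqrt\ell)$. Theorem~\ref{t:amp} therefore gives
$$\Lambda(w)=\max_{\delta\in\Ca(\N)}\sum_kw_k\sqrt{\delta_k}\,.$$
The set $\{(\sqrt{\delta_1},\dots,\sqrt{\delta_K}):\delta\in\Ca(\N)\}$ is compact and closed under decreasing coordinates. It is also convex, because $(ta+(1-t)b)^2\le ta^2+(1-t)b^2$ for $0\le t\le1$. Any point of $\R_+^K$ outside it is thus strictly separated from it by a nonnegative linear functional. By compactness, the coefficients may be perturbed to positive rationals and then scaled to integers.
\end{proof}

\begin{remark}
The approximation may be allowed to fail on an outage set of amplifier gains. If it is accurate for more than half of the $\theta$'s, in Lebesgue measure, then Theorem~\ref{t:exact} holds with $\widehat C$ replaced by its median over $\theta$.
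\end{remark}

\section{Structure of Optimal Strategy for the Six-User Channel}\label{sec:structure}

We now study \eqref{e:six} when $x_1$ and $x_2$ are allowed to be dependent. Users 3 to 6 interfere with nobody, and serve as probes: each loses one bit of rate for every bit of interference within its range of levels. Probe 3 rewards $x_1$ and $x_2$ for occupying the same levels. Probe 4 rewards them for occupying the same levels after a shift of about $2\De$. Together they force a periodic profile. Probe 5 fixes the shape of the first period, and probe 6 cancels a boundary term in the last.

It is convenient to use the scaled inputs $v_1=\theta_{31}x_1$ and $v_2=\theta_{32}x_2$. Receiver 3 sees the interference $v_1+v_2$, and receiver 4 sees a multiple of $\lambda v_1+v_2$, where
$$\lambda=2^{2\De}\,\frac{\theta_{41}\theta_{32}}{\theta_{31}\theta_{42}}\,.$$
The true period is $p=\log|\lambda|$, and $|p-2\De|\le2$. Since $2L\le\De/4$,
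\begin{equation}\label{e:fit}
\tfrac54\De\le m-(L-1)p\le\tfrac74\De\,.
\end{equation}
Capital letters will denote blocks of $n$ symbols. The first lemma makes the role of a probe precise.

\begin{lemma}\label{l:probe}
Let $Y=2^a(\theta X+\theta'V)+Z$, where $a\ge0$, $|\theta|\le2$, and $\half\le|\theta'|\le2$. Suppose that $X,V,Z$ are independent, $Z$ is standard Gaussian, $\E|X|^2\le n$, and $V$ has finite second moments. Then
$$\tfrac1nI(X;Y)\le a+4-F_V[0,a]\,.$$
\end{lemma}
\begin{proof}
Put $U=\theta'V$. Then $I(X;Y)=I(X,U;Y)-nF_U(a)$. Revealing $U_0$ gives
$$I(X,U;Y)\le nF_U(0)+h(Y-2^aU_0)-h(Z)\le nF_U(0)+\tfrac n2\log(1+5\cdot4^a)\,.$$
The last term is at most $n(a+2)$. By \eqref{e:lip}, $F_U[0,a]\ge F_V[0,a]-2$.
\end{proof}

The next lemma is the heart of the paper. It holds for every block length, and assumes nothing about the structure of the inputs.

\begin{lemma}\label{l:upper}
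Let $X_1,\dots,X_6$ be inputs to $n$ uses of \eqref{e:six}, independent of the noise, with $\E|X_j|^2\le n$. Suppose that each of $X_3,\dots,X_6$ is independent of $(X_1,X_2)$, and that $I(X_1;X_2)=n\delta$ with $\delta\le L/16$. Then
$$\frac1n\sum_{j=1}^6\omega_jI(X_j;Y_j)\le A(L)+\sqrt{L\delta\log e}+O(1+\delta)\,.$$
\end{lemma}
\begin{proof}
Denote the left side by $\Sigma$, and write $F_j$ for the profile of $V_j$. The power constraints give $F_j(0)=O(1)$. We apply Section~\ref{sec:levels} to two pairs of signals. Let $\Gamma_3$ be the cost of the pair $(V_1,V_2)$ on $[0,m]$, and let $\Gamma_4$ be the cost of the pair $(\lambda V_1,V_2)$ on $[0,m-p]$. Both pairs have mutual information $n\delta$.

By \eqref{e:lip}, moving an endpoint of an interval by $O(1)$ changes its content by $O(1)$. Together with Lemma~\ref{l:probe}, this shows that, up to $O(1)$,
\begin{align*}
\tfrac1nI(X_j;Y_j)&\le F_j[0,m]\,,\qquad j=1,2\,,\\
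\tfrac1nI(X_3;Y_3)&\le m-\Gamma_3-\half F_1[0,m]-\half F_2[0,m]\,,\\
\tfrac1nI(X_4;Y_4)&\le m-2\De-\Gamma_4-\half F_1[p,m]-\half F_2[0,m-p]\,,\\
\tfrac1nI(X_5;Y_5)&\le\De-F_1[\De,p]\,,\\
\tfrac1nI(X_6;Y_6)&\le2\De-F_2[m-p,m]\,.
\end{align*}
In the weighted sum almost all of the profile terms cancel, leaving
\begin{equation}\label{e:cancel}
\Sigma\le2m-\Gamma_3-\Gamma_4+\half\big(F_1[0,\De]-F_1[\De,p]\big)+O(1)\,.
\end{equation}

For $1\le i\le L$, define the \emph{band} $T_i=(i-1)p+[0,\De]$ and the \emph{guard} $G_i=(i-1)p+[\De,\frac54\De]$. By \eqref{e:fit} they all lie in $[0,m]$, and those with $i<L$ lie in $[0,m-p]$. Write $F_j(I)$ for the increment of $F_j$ over an interval $I$. The \emph{defect}
$$\epsilon_{j,i}=\big(\De-F_j(T_i)\big)+F_j(G_i)$$
is a sum of two nonnegative terms. It measures how far input $j$ is from filling band $i$ and leaving guard $i$ empty. Let $\bar\epsilon$ be the largest of the $2L$ defects. Since $G_1\subseteq[\De,p]$, the bound \eqref{e:cancel} gives
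\begin{equation}\label{e:master}
\Sigma\le A(L)+L-\big(\Gamma_3+\Gamma_4+\half\epsilon_{1,1}\big)+O(1)\,.
\end{equation}
It remains to show that the quantity in parentheses is nearly $L$ or more.

\step{Case 1: $\bar\epsilon\ge2L$.} Partition each of the two ranges of levels into bands, guards, and the remaining intervals. Apply \eqref{e:coarse} to every piece. By Lemma~\ref{l:budget},
$$\Gamma_3\ge\half\sum_{i=1}^L|\epsilon_{1,i}-\epsilon_{2,i}|-2\delta\,,\qquad
\Gamma_4\ge\half\sum_{i=1}^{L-1}|\epsilon_{1,i+1}-\epsilon_{2,i}|-2\delta\,.$$
These are the successive differences along the list $\epsilon_{1,1},\epsilon_{2,1},\epsilon_{1,2},\dots,\epsilon_{2,L}$. By the triangle inequality,
$$\Gamma_3+\Gamma_4+\half\epsilon_{1,1}\ge\half\bar\epsilon-4\delta\ge L-4\delta\,,$$
and the lemma follows from \eqref{e:master}.

\step{Case 2: $\bar\epsilon<2L$.} Fix one of the two pairs. Each band in its range consists of $2\De$ intervals of length $\half$, and the values of $\kappa$ at their left endpoints sum to at least $\De-2L$. Each guard consists of $\De/2$ such intervals, and the corresponding sum is at most $2L$. We can therefore choose $[t_i,t_i+\half]\subseteq T_i$ and $[g_i,g_i+\half]\subseteq G_i$ with
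$$\kappa(t_i)\ge\frac12-\frac1{4L}\,,\qquad\kappa(g_i)\le\frac1L\,.$$
Apply \eqref{e:fine} to the intervals $[g_{i-1},t_i]$, where $2\le i\le L$ for the first pair and $2\le i\le L-1$ for the second. There are $2L-3$ such intervals in all. On the rest of each range, use the consequence $\Gamma\ge-\varphi$ of \eqref{e:coarse}.

For each pair, the $\varphi$ terms come from two families of nonoverlapping intervals. Their total over both pairs is thus at most $8\delta$.

The $\mu$ terms of both pairs draw on a single budget. To see this, note that the shifted interval $I'=[g_{i-1}+\half,t_i+\half]$ lies in
$$H_i=[(i-2)p+\De,\ (i-1)p+\De]\,.$$
For the first pair, the $\mu$ term is the mass of a rectangle inside $H_i\times H_i$. For the second pair, by the scaling and symmetry of Brownian motion, it equals the mass that the \emph{first} pair assigns to $(I'+p)\times I'$. This rectangle lies inside $H_{i+1}\times H_i$. None of these rectangles overlap, so by Lemma~\ref{l:budget} their masses sum to at most $\delta$.

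Altogether, for every $0<r\le\half$,
$$\Gamma_3+\Gamma_4\ge(2L-3)\Big(\frac12-\frac2L\Big)-8\delta-(1+r)\Big(\frac{Lr\log e}2+\frac\delta{2r}\Big)\,.$$
Take $r=\sqrt{\delta/(L\log e)}\le\frac14$, or let $r\to0$ if $\delta=0$. The last term becomes $\sqrt{L\delta\log e}+\delta$. Hence
$$\Gamma_3+\Gamma_4\ge L-\sqrt{L\delta\log e}-9\delta-6\,,$$
and \eqref{e:master} again gives the lemma.
\end{proof}

The proof suggests the optimal inputs. Each band should hold one rounded Gaussian digit, and digits that meet at a probe should be negatively correlated. Aligning interference digit by digit goes back to \cite{CJS,BPT}, and the use of powers of a channel gain for this purpose to \cite{MGMK}.

\begin{lemma}\label{l:lower}
Let $0\le\delta\le L/16$. There are scalar inputs to \eqref{e:six} with $\E x_j^2\le\half$ such that:
\begin{enumerate}
\item $x_1,x_2$ are discrete, and $(x_1,x_2),x_3,x_4,x_5,x_6$ are mutually independent;
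\item $I(x_1;x_2)\le(1-\frac1{2L})\delta$;
\item $\sum_j\omega_jI(x_j;y_j)\ge A(L)+\sqrt{L\delta\log e}-O(1+\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $[\,\cdot\,]$ for the nearest integer and $\|\cdot\|$ for the root mean square. We use two standard maximum-entropy bounds for an integer-valued variable $N$ and any $s>0$:
\begin{equation}\label{e:int}
H(N)\le\half\log2\pi e\big(\E N^2+\tfrac1{12}\big)\,,\qquad H(N)\le s\E N^2+\log\sum_{k\in\mathbb Z}2^{-sk^2}\,.
\end{equation}
Since $|[w]|\le2|w|$, the first gives $H([w])=O(1)$ when $\|w\|=O(1)$. The second, with $s=\De$, gives $H([w])=O(2^{-\De})$ when $\|w\|=O(2^{-\De})$.

\step{The inputs.} Put $r_0=\sqrt{\delta/(L\log e)}\le\frac14$ and $r=r_0(1-2r_0)$. Let $\eta_1,\eta_1',\eta_2,\eta_2',\dots,\eta_L,\eta_L'$ be jointly Gaussian with mean zero and unit variances. Neighbors in this list have correlation $-r$, and all other correlations are zero. The covariance matrix is $I-rP$, where $P$ is the adjacency matrix of a path. The eigenvalues $\nu$ of $P$ are symmetric about zero, with $|\nu|\le2$ and $\sum\nu^2=2(2L-1)$. The $\eta_i$ are independent of one another, as are the $\eta_i'$. Therefore
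$$I(\eta;\eta')=-\tfrac14\sum_\nu\log(1-r^2\nu^2)\le\frac{(2L-1)r^2\log e}{2(1-4r^2)}\le\Big(1-\frac1{2L}\Big)\delta\,,$$
where we used $r^2/(1-4r^2)\le r_0^2$.

Let $\sigma=2^\De/\sqrt{2\pi e}$, $\xi_i=[\sigma\eta_i]$, and $\xi_i'=[\sigma\eta_i']$. Define
$$v_1=2^{-\De}\sum_{i=1}^L\lambda^{1-i}\xi_i\,,\qquad v_2=2^{-\De}\sum_{i=1}^L\lambda^{1-i}\xi_i'\,,$$
and let $x_3,\dots,x_6$ be independent Gaussians with mean zero and variance $\half$. Each digit has norm at most $2^\De/3$, so $\|x_j\|\le\|v_j\|\le\half$ for $j=1,2$. Property 1 is clear, and property 2 follows by data processing.

Each digit has entropy at least $h(\sigma\eta_1)=\De$, and at most $\De+O(1)$ by \eqref{e:int}. The sum of two neighboring digits has norm at most $\sigma\sqrt{2-2r}+1$. By \eqref{e:int}, its entropy is at most
\begin{equation}\label{e:pair}
\De+\half-\half r\log e+O(2^{-\De})\,.
\end{equation}

\step{Reading the digits.} We claim that for $1\le k\le L$,
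\begin{equation}\label{e:read}
\|w\|=O(2^{-\De-(k-1)p})\quad\text{implies}\quad H(\xi_1,\dots,\xi_k\,|\,v_1+w)=O(1)\,,
\end{equation}
and similarly for $v_2$. Given $\xi_1,\dots,\xi_{i-1}$, subtract their contribution from $v_1+w$ and multiply by $2^\De\lambda^{i-1}$. The result is $\xi_i+w_i$, where $\|w_i\|=O(2^{-\De})$ for $i<k$ and $\|w_k\|=O(1)$. Rounding it reveals $\xi_i+[w_i]$. The chain rule therefore bounds the conditional entropy by $\sum_iH([w_i])=O(L2^{-\De}+1)=O(1)$.

By \eqref{e:fit}, the claim applies to receivers 1 and 2 with $k=L$. Hence
\begin{equation}\label{e:own}
I(x_j;y_j)\ge L\De-O(1)\,,\qquad j=1,2\,.
\end{equation}

\step{The probes.} Suppose that $y=2^a\theta x+f(J,D)+w+z$, where $x$ is a probe input, $J$ and $D$ are discrete, $\|w\|=O(1)$, and $H(J|y)=O(1)$. Then
\begin{align*}
I(x;y)&\ge I(x;y,J,D)-H(J|y)-H(D)\\
&\ge h(x)-h\big((w+z)/(2^a\theta)\big)-H(D)-O(1)\ \ge\ a-H(D)-O(1)\,.
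\end{align*}
Observe that
$$\lambda v_1+v_2=2^{-\De}\Big(\lambda\xi_1+\sum_{i=1}^{L-1}\lambda^{1-i}(\xi_{i+1}+\xi_i')+\lambda^{1-L}\xi_L'\Big)\,.$$
The four probes have the required form, with the following choices.
\begin{center}
\begin{tabular}{c|c|c|c|c}
probe&$a$&$J$&$D$&digits in $w$\\ \hline
3&$m$&none&$(\xi_i+\xi_i')_{i\le L}$&none\\
4&$m-2\De$&$\xi_1$&$(\xi_{i+1}+\xi_i')_{i<L}$&$\xi_L'$\\
5&$\De$&$\xi_1$&none&$\xi_2,\dots,\xi_L$\\
6&$2\De$&$\xi_1',\dots,\xi_{L-1}'$&$\xi_L'$&none
\end{tabular}
\end{center}
For probe 4, $\|w\|=O(2^{m-2\De-(L-1)p})=O(1)$ by \eqref{e:fit}. For probe 5, $\|w\|=O(2^{2\De-p})=O(1)$. After scaling, receivers 4 and 5 observe $v_1$ with an error of norm $O(2^{-\De})$, and receiver 6 observes $v_2$ with an error of norm $O(2^{2\De-m})$. So \eqref{e:read} and \eqref{e:fit} give $H(J|y)=O(1)$ in each case.

Probes 3 and 4 together pay for $2L-1$ sums of neighboring digits. Combining \eqref{e:pair} and \eqref{e:own}, the weighted sum of mutual informations is at least
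$$2L\De+(2m-2\De)-(2L-1)\big(\De+\half-\half r\log e\big)+\De+\half\De-O(1)\,.$$
This equals $A(L)+Lr\log e-O(1)$, and $Lr\log e=\sqrt{L\delta\log e}-2\delta$.
\end{proof}

\section{Examples}

The simplest choice of $\N$ is a single link. The amplified network has 16 nodes, and for a fixed SNR on that link, Theorem~\ref{t:amp} gives
$$C^*=16L^3-2L^2-L+\sqrt{\tfrac12L\log e\,\log(1+\snr)}+O(1)\,,$$
where the constant now depends on that SNR. Every gain in the amplifier can be doubled with only a bounded effect. The SNR of the embedded link behaves differently: it can be read off to any precision from the approximate capacity of the network around it.

Next let $\N$ be the Gaussian relay channel, with arbitrary gains and capacity $C$. Its source has no receive antenna and its destination has no transmit antenna. The amplified network is therefore acyclic and has 17 nodes, each with at most one antenna of each kind. If its capacity region is known to within $g$ bits per flow, then for $L\ge\max(2,16C)$,
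$$\bigg|\sqrt C-\frac{\widehat C(L)-A(L)}{\sqrt{L\log e}}\bigg|\le\frac{6g+c(1+C)}{\sqrt L}\,.$$

Finally, let $\N$ be the two-user Gaussian interference channel. The amplified network is again acyclic with single antennas, and has 32 nodes. By Theorem~\ref{t:exact}, its approximate capacity determines
$$\max_{(R_1,R_2)\in\Ca(\N)}\big(w_1\sqrt{R_1}+w_2\sqrt{R_2}\big)$$
for all weights, and hence the entire boundary of the region. In particular, suppose the program of \cite{BT} could be carried out for networks of 32 nodes. The capacities of the resulting deterministic models would then encode the exact capacity region of the noisy two-user channel, at every SNR and every level of interference.

The scope of these conclusions should be kept in mind. Theorem~\ref{t:exact} is a reduction, and does not evaluate the capacity of the relay or interference channel. The amplified networks have several flows, several hops, and links whose strengths differ widely on the dB scale. The theorem makes no claim about approximations restricted to single-hop or single-source networks, or about approximations whose error is only $o(\log\snr)$.

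\appendix
\section{Proof of the Amplification Theorem}

We prove the two inequalities of Theorem~\ref{t:amp} separately. Throughout, receivers use threshold decoding: they look for a codeword whose information density with the observation exceeds a threshold $t$. A random codeword that is independent of the observation passes this test with probability at most $2^{-t}$.

Both directions use the following form of the standard multi-letter coding theorem (compare \cite[Lemma~1]{BT}).

\begin{lemma}\label{l:outer}
In a Gaussian network, let $M_1,\dots,M_K$ be independent finite-valued variables, with $M_k$ known at $s_k$. Let $Q$ be independent of them and known to all nodes. Suppose the nodes operate causally for $n$ steps using these variables, and meet the power constraints in expectation. Let $O_k$ consist of the outputs of $d_k$ and the variables $M_l$ known there. Then $\big(\frac1nI(M_k;O_k|Q)\big)_{k\le K}$ lies in the capacity region.
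\end{lemma}
\begin{proof}
Repeat the scheme $b$ times with independent copies of $Q$. Give flow $k$ a random codebook whose entries are independent copies of $M_k$, and use the entries of the transmitted codeword in the $b$ repetitions. Averaged over the codebooks, the repetitions are i.i.d., and the codewords not sent are independent of what $d_k$ observes. At any rates below the stated ones, the error probability of threshold decoding therefore vanishes as $b\to\infty$.

Fix $\varepsilon>0$, and silence an antenna as soon as its energy would exceed $(1+\varepsilon)nb$. By the law of large numbers, this happens with vanishing probability. After appending $\lceil\varepsilon nb\rceil$ idle steps, the power constraints hold for every realization. We may now fix good codebooks and values of $Q$, and let $\varepsilon\to0$.
\end{proof}

\subsection{Upper bound}

Fix a code of length $n$ for $\N[\mathbf L]$. Let $n\delta_k=I(X_1;X_2)$, computed in amplifier $k$.

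\step{Step 1: The dependences lie in $\Ca(\N)$.} Let $M_k$ be the message $W_1$ of amplifier $k$. Let $Q$ consist, for all amplifiers, of the message $W_2$ and the noise sequences at the control antennas of $s_k$ and $\Tx_2$. The nodes $S_1,S_2$ receive nothing, so the control output at $s_k$ is a function of $(M_k,Q)$. The original nodes and antennas of $\N$ are therefore running a scheme of the kind described in Lemma~\ref{l:outer}.

In amplifier $k$, the sequence $u_3$ is a function of $(O_k,Q)$, and hence so is $X_2$. The input $X_1$ is a function of $M_k$ and of the noise at $\Tx_1$. That noise is independent of $(M_k,O_k,Q)$, because $\Tx_1$ is heard only by nodes that do not transmit. Thus
$$n\delta_k\le I(M_k;O_k,Q)=I(M_k;O_k|Q)\,.$$
By Lemma~\ref{l:outer}, $(\delta_1,\dots,\delta_K)\in\Ca(\N)$. In particular, $\delta_k\le\rho\le L_k/16$.

\step{Step 2: The rates of each amplifier (lose $O(1+\rho)$ bits).} The six receivers do not transmit. Hence the noises in \eqref{e:six} are independent of all messages and inputs, and for $j\ge3$ the message $W_j$ is independent of $(X_1,X_2)$. It follows that $I(W_j;Y_j)\le I(X_j;Y_j)$ for every $j$, and that Lemma~\ref{l:upper} applies. With Fano's inequality, the rates of amplifier $k$ satisfy
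$$\sum_j\omega_jR_j\le A(L_k)+\sqrt{L_k\delta_k\log e}+O(1+\rho)+o(1)$$
along any sequence of codes with vanishing error probability. Summing over $k$ and using Step 1 gives the upper bound.

\subsection{Lower bound}

Fix $\delta\in\Ca(\N)$. In amplifier $k$, use the input distribution of Lemma~\ref{l:lower} with parameter $\delta_k$. If $\delta_k>0$, choose numbers
$$I(x_1;x_2)<\tau_k<\delta_k'<\delta_k\,.$$
If $\delta_k=0$, the two inputs are independent; put $\delta_k'=0$ and omit the selection in Step 1 below. The tuple $\delta'$ is achievable in $\N$. For now, all random choices in the construction are known to every node.

\step{Step 1: Correlating the codewords.} Drop the index $k$. Draw an i.i.d.\ codebook of length $n$ for each user from its marginal input distribution. The codebook of user 2 has a bin of $2^{n\delta'}$ codewords for each message.

A node that knows $W_1$ and $W_2$ selects a codeword from bin $W_2$ by rejection sampling, as in \cite{HJMR}. Let $\imath$ be the information density between the codeword $X_1$ and a candidate. The candidate is accepted with probability $2^{\imath-n\tau}$ if $\imath\le n\tau$, and is rejected otherwise. The first accepted candidate is selected. If none is accepted, the first codeword of the bin is used.

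Let $\pi(X_1)$ be the conditional probability of $\{\imath\le n\tau\}$ under the desired i.i.d.\ joint law. By the law of large numbers, $\pi(X_1)\to1$ in probability. Given $X_1$, each candidate is accepted with probability $2^{-n\tau}\pi(X_1)$, so some candidate is accepted with probability tending to one. An accepted candidate has the desired conditional law, conditioned further on $\{\imath\le n\tau\}$. The law of the selected pair is therefore within $o(1)$, in total variation, of the desired i.i.d.\ law.

\step{Step 2: Decoding (lose $\delta_k$ bits).} By Step 1, the normalized information density of the transmitted codeword at receiver $j$ converges in probability to $I(x_j;y_j)$. Codewords belonging to other messages are independent of that receiver's output. Threshold decoding therefore succeeds at any rates
$$R_j<I(x_j;y_j)\quad(j\ne2)\,,\qquad R_2<I(x_2;y_2)-\delta_k\,.$$
A user for whom no positive rate qualifies is assigned rate zero. Any codeword with energy above $n$ is replaced by zero. Since $\E x_j^2\le\half$, this affects a transmitted codeword with vanishing probability.

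\step{Step 3: Delivering the index (lose zero bits).} Operate in blocks of length $n$, with four stages running in a pipeline.
\begin{enumerate}
\item $S_1$ sends $W_1$ to $\Tx_1$ and $s_k$, and $S_2$ sends $W_2$ to $\Tx_2$ and $s_k$.
\item The node $s_k$ makes the selection of Step 1, and sends its index across $\N$ to $d_k$ at rate $\delta_k'$.
\item The node $d_k$ forwards the index to $\Tx_2$.
\item The six transmitters send their codewords.
\end{enumerate}
The inputs $u_1,u_2,u_3$ of \eqref{e:control} each use a separate third of every block. Each then supports any rate up to $4m/3$. This suffices, since $R_1$, $R_2$, and $\delta_k'$ are all at most $m+1$.

In stage 2, the $K$ indices are sent together using one code for $\N$. Each index is first shifted, modulo the size of its message set, by a fresh uniform variable. The messages entering $\N$ are then exactly uniform and independent, so the error and power guarantees of that code apply.

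A total of $b+3$ blocks carries $b$ sets of messages. For fixed $b$, the error probability vanishes as $n\to\infty$. Fano's inequality and Lemma~\ref{l:outer}, applied to $\N[\mathbf L]$, remove the shared randomness. Letting $b\to\infty$ shows that the rates of Step 2 lie in the capacity region. By Lemma~\ref{l:lower},
$$C^*(\N[\mathbf L])\ge\sum_{k=1}^K\Big(A(L_k)+\sqrt{L_k\delta_k\log e}-O(1+\rho)\Big)\,.$$
Maximizing over $\delta\in\Ca(\N)$ completes the proof of Theorem~\ref{t:amp}. \qed

\begin{thebibliography}{99}\small
\bibitem{AK} M. Anand and P. R. Kumar. A digital interface for Gaussian relay and interference networks: Lifting codes from the discrete superposition model. \emph{IEEE Trans. Inf. Theory}, 57, 2011.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse. Wireless network information flow: A deterministic approach. \emph{IEEE Trans. Inf. Theory}, 57, 2011.
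\bibitem{Barthe} F. Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.}, 134, 1998.
\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ, and T. Tao. The Brascamp--Lieb inequalities: Finiteness, structure and extremals. \emph{Geom. Funct. Anal.}, 17, 2008.
\bibitem{BPT} G. Bresler, A. Parekh, and D. N. C. Tse. The approximate capacity of the many-to-one and one-to-many Gaussian interference channels. \emph{IEEE Trans. Inf. Theory}, 56, 2010.
\bibitem{BT} G. Bresler and D. Tse. The two-user Gaussian interference channel: A deterministic view. \emph{Eur. Trans. Telecommun.}, 19:333--354, 2008.
\bibitem{CJS} V. R. Cadambe, S. A. Jafar, and S. Shamai. Interference alignment on the deterministic channel and application to fully connected Gaussian interference networks. \emph{IEEE Trans. Inf. Theory}, 55, 2009.
\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.}, 19, 2009.
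\bibitem{CO} T. A. Courtade and A. \"Ozg\"ur. Approximate capacity of Gaussian relay networks: Is a sublinear gap to the cut-set bound plausible? In \emph{Proc. IEEE ISIT}, 2015.
\bibitem{ETW} R. H. Etkin, D. N. C. Tse, and H. Wang. Gaussian interference channel capacity to within one bit. \emph{IEEE Trans. Inf. Theory}, 54, 2008.
\bibitem{HJMR} P. Harsha, R. Jain, D. McAllester, and J. Radhakrishnan. The communication complexity of correlation. \emph{IEEE Trans. Inf. Theory}, 56, 2010.
\bibitem{Hochman} M. Hochman. On self-similar sets with overlaps and inverse theorems for entropy. \emph{Ann. of Math.}, 180, 2014.
\bibitem{Lieb} E. H. Lieb. Proof of an entropy conjecture of Wehrl. \emph{Comm. Math. Phys.}, 62, 1978.
\bibitem{MMR} M. Madiman, J. Melbourne, and C. Roberto. A quantitative entropy power inequality for dependent random vectors. arXiv:2512.19002, 2025.
\bibitem{Marton} K. Marton. A coding theorem for the discrete memoryless broadcast channel. \emph{IEEE Trans. Inf. Theory}, 25, 1979.
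\bibitem{MGMK} A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani. Real interference alignment: Exploiting the potential of single antenna systems. \emph{IEEE Trans. Inf. Theory}, 60, 2014.
\bibitem{NM} U. Niesen and M. A. Maddah-Ali. Interference alignment: From degrees of freedom to constant-gap capacity approximations. \emph{IEEE Trans. Inf. Theory}, 59, 2013.
\bibitem{NEL} P. Noorzad, M. Effros, and M. Langberg. The unbounded benefit of encoder cooperation for the $k$-user MAC. \emph{IEEE Trans. Inf. Theory}, 64, 2018.
\bibitem{OEN} O. Ordentlich, U. Erez, and B. Nazer. The approximate sum capacity of the symmetric Gaussian $K$-user interference channel. \emph{IEEE Trans. Inf. Theory}, 60, 2014.
\bibitem{Tao} T. Tao. Sumset and inverse sumset theory for Shannon entropy. \emph{Combin. Probab. Comput.}, 19, 2010.
\end{thebibliography}

\end{document}
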